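\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\OPT}{\mbox{\textsc{opt}}}
\newcommand{\LP}{\mbox{\textsc{lp}}}
\newcommand{\pr}{\mbox{\textsc{ooebp}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Ordered open end bin packing:\\ a tight additive bound and better online algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Ordered Open End Bin Packing, a sequence of items is split into bins, and the items of a bin other than its last one must have total size below $1$. For the offline problem, where an asymptotic polynomial time approximation scheme was known, we give a polynomial time algorithm that uses $\OPT+O(\sqrt{\OPT})$ bins. The exponent is optimal: an additive error of $\OPT^{1/2-\eps}$ is NP-hard to achieve, and the worst additive gap of the configuration linear program is $\Theta(\sqrt{\OPT})$. For the online problem, we reduce the asymptotic competitive ratio from $1.691561$ to $1.661$, and from $1.44465$ to $\frac{10}7$ when there are no items of size $1$.
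\end{abstract}

\section{Introduction}
An input of Ordered Open End Bin Packing (\pr) is a sequence of items with rational sizes in $(0,1]$. A set of items is a valid bin if its members, apart from the one that comes last in the sequence, have total size smaller than $1$. The goal is to partition the input into few valid bins. An online algorithm places each item before it sees the next one. An offline algorithm sees the whole sequence but cannot change its order. An item of size $1$ is called a $1$-item, and it is necessarily last in its bin.

We write $\OPT$ for the minimum number of bins. An online algorithm has asymptotic competitive ratio at most $R$ if it always uses at most $R\cdot\OPT+O(1)$ bins. For an offline algorithm we measure the additive error, which is its cost minus $\OPT$. The configuration linear program (LP) assigns non-negative weights to valid bins so that the bins containing any given item have total weight at least $1$. The minimum total weight is denoted by $\LP$, and $\LP\le\OPT$.

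The problem is due to Yang and Leung \cite{YL}, and Ceselli and Righini \cite{CR} used its configuration LP in an exact algorithm. The best results known to us are those of Balogh, Epstein and Levin \cite{BEL} (see also the overview in \cite{Ep}). They gave online algorithms with ratios $1.691561$ in general and $1.44465$ without $1$-items, and lower bounds of about $1.630483$ and $1.415752$ for these two cases. They also showed that algorithms of their type cannot go below $1.69156$ and $1.43469$, respectively. For the offline problem they gave an asymptotic approximation scheme, in which the degree of the polynomial running time depends on the accuracy $\eps$. Asymptotic fully polynomial schemes (AFPTAS) were known for variants in which the order plays no role \cite{LDY,EL}.

For classic bin packing, Karmarkar and Karp \cite{KK} obtained an additive error of $O(\log^2\OPT)$, and Hoberg and Rothvoss \cite{HR} improved this to $O(\log\OPT)$. Recent preprints show that every constant error is NP-hard to achieve \cite{OAI}, and that so is an error of $o(\log^*\OPT)$ \cite{DA}.

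\paragraph{Our results.}
We determine the exponent of the best additive error for offline \pr. Theorem \ref{thm:off} gives a polynomial time algorithm with at most $\LP+O(\sqrt{\LP})$ bins. In particular, \pr\ has an AFPTAS. One might hope for a polylogarithmic error, as in the classic problem, but this is impossible unless P$=$NP. Theorem \ref{thm:low} shows that an error of $\OPT^{1/2-\eps}$ is NP-hard to achieve for every $\eps>0$, and that $\OPT-\LP$ can be $\Omega(\sqrt{\LP})$.

For the online problem we obtain the ratio $1.661$ (Theorem \ref{thm:on}), and the ratio $\frac{10}7<1.42858$ without $1$-items (Theorem \ref{thm:on2}). In each case this closes at least half of the gap left in \cite{BEL}. As in \cite{BEL}, we build on Harmonic \cite{LL} and use different weights for different parts of the input. The new ingredient is that small items earn credit, which is spent later on using a large item as the last item of a bin. We do not determine the optimal online ratios. Proposition \ref{prop:bad} shows that going below $1.6587$ requires bins that mix Harmonic classes before their last item.

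\section{An offline algorithm with an additive error of $O(\sqrt{\OPT})$}
The algorithm solves the LP, reserves some items to be last in their bins, and packs the others. It must control the number of bins that contain an item later than $t$, for all $t$ simultaneously. We first develop the rounding procedure that does this.

\subsection{Slots and plans}
Both \emph{objects} and \emph{slots} are pairs $(a,t)$ of a size $a\in(0,1]$ and a positive integer time $t$. For a finite weighted multiset $A$ of such pairs, let $A_t(a)$ be the total weight of its members with time $t$ and size at least $a$. Write $A\preceq B$ if $A_t(a)\le B_t(a)$ for all $t$ and all $a>0$. If $A$ and $B$ are unweighted and $A\preceq B$, then matching in sorted order assigns the members of $A$ to distinct members of $B$ of the same time and at least the same size. Let $\lfloor A\rfloor$ be the unweighted multiset with $\lfloor A\rfloor_t(a)=\lfloor A_t(a)\rfloor$.

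\begin{claim}\label{cl:split}
If $J$ and $G$ are unweighted and $J\preceq F+G$, then we can split $J$ into $J'\preceq F$ and $J''\preceq G$.
\end{claim}
\begin{proof}
By integrality $J\preceq\lfloor F\rfloor+G$. Use the assignment above.
\end{proof}

A \emph{pattern} is a multiset of slots of total size below $1$, together with a \emph{deadline} that is at least the time of each of its slots. A \emph{plan} is a list of patterns $P$ with positive weights $x_P$. It \emph{covers} a multiset $J$ of objects if $J\preceq F$, where $F=\sum_P x_PP$. Let $X(t)$ be the total weight of the patterns whose deadline is at least $t$.

A \emph{packing} of $J$ is a partition of $J$ into sets of total size below $1$. Let $Y(t)$ be the number of its sets that contain an object of time at least $t$. A packing can be viewed as a plan with unit weights and $X=Y$. Conversely, a plan with integer weights that covers $J$ yields a packing with $Y\le X$.

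\subsection{The rounding step}
We use the partial coloring lemma of Lovett and Meka \cite{LM}. The form below is the deterministic version of Levy, Ramadas and Rothvoss \cite[Theorem 1]{LRR}, rescaled to $[0,1]^s$ and applied to the vectors $\pm z_i$.

\begin{lemma}[\cite{LM,LRR}]\label{lem:pc}
There is an absolute constant $\kappa$ with the following property. Given $x\in[0,1]^s$, vectors $z_i\in\mathbb R^s$, and numbers $\lambda_i\ge0$ with $\sum_i e^{-\lambda_i^2/16}\le \frac s{64}$, one can find in polynomial time $x'\in[0,1]^s$ that has at least $\frac s2$ coordinates in $\{0,1\}$ and satisfies $|\langle z_i,x'-x\rangle|\le\kappa\lambda_i\|z_i\|_2$ for all $i$.
\end{lemma}

The grouping and gluing in the next proof are adapted from Hoberg and Rothvoss \cite{HR}. We apply them separately at each time, and we reduce the number of times as the plan shrinks.

\begin{lemma}\label{lem:round}
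Given a plan that covers $J$ and has $s$ patterns, all of weight at most $1$, we can find in polynomial time a packing of $J$ with $Y(t)\le X(t)+O(\sqrt s)$ for all $t$.
\end{lemma}
\begin{proof}
If $s$ is below a suitable constant, round all weights up to $1$. Otherwise, we reduce the problem to one with at most $\frac s2$ patterns, at a loss of $O(\sqrt s)$. These losses form a geometric series, so the lemma follows.

\emph{Merging times.} Scan the times up to the largest deadline and cut them into intervals, ending an interval as soon as it contains the deadlines of at least $\sqrt s$ patterns. This gives $T\le\sqrt s+1$ intervals. Move every deadline, and the time of every slot and object, to the right end of its interval. The plan still covers $J$, and each $X(t)$ grows by less than $\sqrt s$. A packing of the delayed objects is a packing of the original ones, with no larger values $Y(t)$.

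\emph{Grouping and gluing.} For $j\ge0$, class $j$ consists of the sizes in $[2^{-j-1},2^{-j})$. Let
$$q_j=2^{\lceil j/2\rceil},\qquad k_j=\lfloor2^{j/4}\rfloor+1,\qquad L_j=2^{10}(j+1)^22^j .$$
We process the non-empty classes by decreasing $j$, doing the following for each of the $T$ times $t$.

List the slots of class $j$ and time $t$, from all patterns, by non-increasing size. Cut the list into \emph{runs} of $q_j$ slots, where the last run may be shorter. Reduce each slot to the smallest size in its run. For every $a$, at most one run has slots that drop below $a$. Hence $F_t(a)$ decreases by at most $q_j$, and it does not change if $a\ge2^{-j}$. Adding $q_j$ \emph{spare} slots $(2^{-j},t)$ restores the covering. We apply Claim \ref{cl:split} and discard the objects assigned to spare slots.

Next, as long as some pattern has $k_j$ slots of one run, say of size $a$, replace them by one slot $(k_ja,t)$. Let $\Gamma$ be the weighted multiset of the new slots, and let $F'$ consist of all other slots of the plan. Cut each slot of $\lfloor\Gamma\rfloor$ into $k_j$ equal parts, and call the result $H$. Then
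$$H_t(a)=k_j\lfloor\Gamma_t(k_ja)\rfloor\ge k_j\Gamma_t(k_ja)-k_j ,$$
and $k_j\Gamma_t(k_ja)$ is the weight of the replaced slots of size at least $a$. So $J$ is covered by $F'$, $H$, and $k_j$ spare slots $(2^{-j},t)$. Apply Claim \ref{cl:split} and discard the objects assigned to spare slots. The objects assigned to the parts of one slot of $\lfloor\Gamma\rfloor$, if any, are replaced by a single object equal to this slot; they will be packed wherever it is packed. The new multiset of objects is covered by $F'+\Gamma$, that is, by the new plan.

Since $k_j\ge2$, the new slots lie in classes that have not been processed yet. Thus, at the end, each pattern has at most $k_j-1\le2^{j/4}$ slots in each run of class $j$.

\emph{Partial coloring.} For each time and each class $j$, combine consecutive runs into \emph{blocks} of $L_j/q_j$ runs, where the last block may be shorter. A block is \emph{complete} if it had $L_j$ slots before gluing. When class $j$ was processed it had fewer than $2^{j+1}s$ slots. It therefore has at most $b_j=2^{j+1}s/L_j$ complete blocks and at most $T$ other blocks. Note that $\sum_jb_j<\frac s{256}$.

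For a set $U$ of slots, let $z_U\in\mathbb R^s$ count the slots of $U$ in each pattern. We apply Lemma \ref{lem:pc} to the vector of weights, with the following constraints.
\begin{enumerate}
\item With $\lambda=0$: the vector $z_U$ of each complete block $U$, and for each of the $T$ times $t$, the indicator vector of the patterns with deadline at least $t$.
\item With $\lambda=\lambda_j=4\sqrt{\ln(2^jL_j)}$: the vector $z_U$ of each set $U$ that is the union of an initial segment of the runs of a block of class $j$.
\end{enumerate}
A block gives at most $L_j$ constraints of the second kind. Hence, for large $s$,
$$\sum e^{-\lambda^2/16}\le T+\sum_jb_j+\sum_j(b_j+T)2^{-j}\le3T+\frac s{128}\le\frac s{64}.$$
The new weights leave every $X(t)$ unchanged. In a constraint of the second kind, the entries of $z_U$ sum to at most $L_j$, and each is at most $(L_j/q_j)2^{j/4}\le L_j2^{-j/4}$. Thus $\|z_U\|_2\le L_j2^{-j/8}$, and the weight of $U$ changes by at most $e_j=\lceil\kappa\lambda_jL_j2^{-j/8}\rceil$.

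The slots of class $j$, time $t$ and size at least $a$ consist of complete blocks and at most one set of the second kind. So $e_j$ spare slots $(2^{-j},t)$, for each $j$ and $t$, restore the covering. Again we discard the objects assigned to them.

The total size of all discarded objects is at most
$$T\sum_{j\ge0}2^{-j}(q_j+k_j+e_j)=O(T),$$
because $2^{-j}e_j=O((j+1)^{5/2}2^{-j/8})$. First Fit packs them into $O(T)=O(\sqrt s)$ additional sets. Finally, we delete the patterns of weight $0$ and use Claim \ref{cl:split} to fill each pattern of weight $1$ with objects. At most $\frac s2$ patterns remain, and they cover the remaining objects.

The numbers of objects and of slots in patterns never grow, and their sizes remain multiples of the reciprocal of the original common denominator. Spare slots need not be listed explicitly. The running time is therefore polynomial.
\end{proof}

\subsection{The scaling step}
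We now replace the number of patterns by their total weight. The proof rounds one binary digit at a time, as in \cite{LSV}.

\begin{lemma}\label{lem:scale}
Given a plan of total weight $m\ge1$ that covers $J$, we can find in polynomial time a packing of $J$ with $Y(t)\le X(t)+O(\sqrt m)$ for all $t$.
\end{lemma}
\begin{proof}
Let $s$ be the number of patterns, and choose $B$ with $s\le2^B<2s$. Let $J^b$ consist of $2^b$ copies of $J$. We construct packings of $J^B,J^{B-1},\dots,J^0$. For the packing of $J^b$, write $y_b(t)=2^{-b}Y(t)$ and $m_b=y_b(1)$.

The integer weights $\lceil2^Bx_P\rceil$ give a packing of $J^B$ with $y_B(t)\le X(t)+1$. Given the packing of $J^{b+1}$, assign weight $\frac12$ to each of its $2^{b+1}m_{b+1}$ sets. This plan covers $J^b$. By Lemma \ref{lem:round}, for an absolute constant $c$, we get a packing of $J^b$ with
\begin{equation}\label{eq:scale}
y_b(t)\le y_{b+1}(t)+c\,2^{-b/2}\sqrt{m_{b+1}}\qquad\mbox{for all }t.
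\end{equation}
Taking $t=1$ gives $\sqrt{m_b}\le\sqrt{m_{b+1}}+c\,2^{-b/2}$. Hence $\sqrt{m_b}\le\sqrt{m+1}+O(1)$ for all $b$. Summing (\ref{eq:scale}) over $b$ proves the lemma.
\end{proof}

\subsection{The configuration LP and the last items}
The separation problem for the dual of the configuration LP consists of one knapsack problem for each choice of the last item. Its capacity is $1-\frac1Q$, where $Q$ is a common denominator of the sizes. Knapsack has a fully polynomial approximation scheme, so the method of \cite{KK} finds in polynomial time a feasible solution of value $m\le\LP+1$ with polynomially many positive weights. A subset of a valid bin is valid. By removing items from bins, splitting weights where needed, we may assume that every item is covered with weight exactly $1$. Empty bins are dropped.

Let $f_i\le1$ be the weight of the bins whose last item is $i$, so $\sum_if_i=m$. Cut the input greedily into $T\le\sqrt m+1$ intervals such that the sum $f(t)$ of the values $f_i$ in the $t$th interval is at most $\sqrt m+1$. The items of this interval get time $t$. Reserve the $\lceil f(t)\rceil$ largest items of each interval $t$, and let $J$ consist of all other items.

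Each bin of the LP solution gives a pattern of the same weight. Its slots are the items of the bin other than the last, and its deadline is the time of the last item. If interval $t$ has $N$ items of size at least $a$, then $F_t(a)\ge N-f(t)$, while $J_t(a)=\max\{0,N-\lceil f(t)\rceil\}$. So this plan covers $J$, and Lemma \ref{lem:scale} gives a packing of $J$ with
$$Y(t)\le\sum_{t'\ge t}f(t')+O(\sqrt m)\qquad\mbox{for all }t.$$

Form a bipartite graph that joins a set of this packing to a reserved item if the time of the item exceeds all times in the set. Take a maximum matching. Each matched pair, each unmatched set and each unmatched reserved item is a valid bin, and these bins are the output.

\begin{theorem}\label{thm:off}
There is a polynomial time algorithm for \pr\ that uses at most $\LP+O(\sqrt{\LP})$ bins. In particular, it uses at most $(1+\eps)\OPT+O(1/\eps)$ bins for every $\eps>0$.
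\end{theorem}
\begin{proof}
By K\H{o}nig's theorem, the number of bins equals the size of a maximum independent set of the graph. Let $t$ be the minimum, over the sets that it contains, of the largest time in the set, and let $t=T$ if it contains no sets. Then it contains at most $Y(t)$ sets, and its reserved items have times at most $t$. Its size is thus at most
$$Y(t)+\sum_{t'\le t}\lceil f(t')\rceil\le m+f(t)+T+O(\sqrt m)=m+O(\sqrt m).$$
The second statement follows from $C\sqrt{\OPT}\le\eps\cdot\OPT+C^2/(4\eps)$.
\end{proof}

\section{An online algorithm for the case with $1$-items}
We define the algorithm with a parameter $d\in\{1,2\}$. This section uses $d=1$. The value $d=2$ is only for inputs without $1$-items, and it is used in the next section.

Class $0$ consists of the $1$-items. For $1\le i\le42$, class $i$ consists of the items with sizes in $[\frac1{i+1},\frac1i)$, and each has $h$-value $\frac1i$. Items smaller than $\frac1{43}$ are \emph{tiny}; they form one more class, and their $h$-value is $\frac{43}{42}$ times their size. The \emph{density} of an item, for given weights, is its weight divided by its size. We will often use the fact that, for $i\le42$, items smaller than $\frac1i$ have $h$-density at most $\frac{i+1}i$.

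To pack an item \emph{by Harmonic} is to put it into the active bin of its class, opening one if there is none. When the total $h$-value of an active bin reaches at least $1$, the bin stops being active and becomes \emph{ready}. The total size in an active or ready bin is below $1$, so such a bin can take any item.

The other parameters are a number $D$ and rates $c_i\in[0,1)$ for $d\le i\le42$, with $c_d=0$. For these indices let
$$v_i=\frac{1-c_i}i,\qquad u_i=\min\Big\{v_i,\frac D{i+1}\Big\},\qquad g_i=d(v_i-u_i).$$
Each of the classes $d,\dots,42$ has an account, which is initially empty. A new item is handled as follows.
\begin{itemize}
\item An item of class $d-1$ always \emph{applies} for a ready bin. A tiny item never applies.
\item An item of class $i$, where $d\le i\le42$, adds $c_i$ to account $i$ and $g_i$ to account $d$. If account $i$ now holds at least $1$, the item takes $1$ out of it and applies.
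\item An item that applies is put into a ready bin, which becomes \emph{closed}. If there is no ready bin, the item is \emph{refused}.
\item A refused $1$-item gets a new bin, which is closed at once. Other refused items, and items that do not apply, are packed by Harmonic.
\end{itemize}

\paragraph{The partition of the input.}
Let $I_1$ be the prefix that ends with the last refused item. Let $I_2$ run from there up to and including the last item of class $d$ that does not apply. Either part is empty if there is no such item. Let $I_3$ be the rest of the input.

\paragraph{The weight functions.}
Let $w_i=\frac1d(c_i+dv_i-u_i)$ for $d\le i\le42$. The weight of an item depends on its class and its part:
\begin{center}
\begin{tabular}{c|cccc}
 & class $d-1$ & class $d$ & class $i$, $d<i\le42$ & tiny\\\hline
$I_1$ & $1/d$ & $w_d$ & $w_i$ & $(d-1)h/2$\\
$I_2$ & $0$ & $u_d$ & $u_i$ & $h$\\
$I_3$ & $0$ & $0$ & $v_i$ & $h$
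\end{tabular}
\end{center}

\begin{lemma}\label{lem:cost}
The number of bins of the algorithm is at most the total weight plus $O(1)$.
\end{lemma}
\begin{proof}
Let $n_i$ be the number of items of class $i$ in the part under discussion. For $i>d$, account $i$ holds less than $1$ after every step. So the number of applicants of class $i$ in any part is within $1$ of $c_in_i$.

Suppose that there are $A$ bins after $I_1$. No bin is ready when the last item of $I_1$ arrives, so all but $O(1)$ of these bins are closed. At most $\sum_ig_in_i$ items of class $d$ apply during $I_1$. If $d=1$, each closed bin contains an applicant, so
$$A\le n_0+\sum_i(c_i+g_i)n_i+O(1)=n_0+\sum_iw_in_i+O(1).$$
If $d=2$, each closed bin consists of items of total $h$-value at least $1$, followed by an applicant. Give every item the amount $h$, and give every applicant $1-h$ in addition. Each closed bin then receives at least $2$. Items of class $1$ have $h=1$, so
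$$2A\le n_1+h(\mbox{tiny items})+\sum_{i\ge2}\Big(\frac1i+c_i\Big(1-\frac1i\Big)+\frac{g_i}2\Big)n_i+O(1).$$
The coefficient of $n_i$ in the sum is $2w_i$. In both cases, $A$ is at most the weight of $I_1$ plus $O(1)$.

No item is refused after $I_1$. The number of bins opened later is therefore at most $O(1)$ plus the $h$-value of the later items that do not apply. In $I_3$ all items of class $d$ apply, so the contribution of $I_3$ is at most its weight plus $O(1)$. If $I_2$ is non-empty, then account $d$ holds less than $1$ at its end. Hence at least $\sum_ig_in_i-1$ items of class $d$ apply during $I_2$, each of $h$-value $\frac1d$. The contribution of $I_2$ is thus at most
$$h(\mbox{tiny items})+\sum_i\Big(v_i-\frac{g_i}d\Big)n_i+O(1),$$
and $v_i-g_i/d=u_i$.
\end{proof}

It remains to bound the weight of a valid bin. We call the items other than the last one its \emph{body}. The body has total size below $1$, and none of its items belongs to a later part than the last item.

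\subsection*{The choice of parameters}
Let $d=1$, $R=1.661$ and $D=\frac23R$. The rates, and upper bounds on the resulting weights in $I_1$, are as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
$i$ & 1 & 2 & 3 & 4 & 5 & $6,\dots,9$ & $\ge10$\\\hline
$c_i$ & 0 & 0.15 & 0.115 & 0.068 & 0.045 & 0 & 0\\
$v_i$ & 1 & 0.425 & 0.295 & 0.233 & 0.191 & $1/i$ & $1/i$\\
$w_i\le$ & 0.4464 & 0.2059 & 0.1332 & 0.0796 & 0.0515 & 0.0085 & 0\\
$w$-density $\le$ & 0.893 & 0.618 & 0.533 & 0.398 & 0.309 & 0.085 & 0
\end{tabular}
\end{center}

\begin{claim}\label{cl:bin1}
Every valid bin has weight at most $R$.
\end{claim}
\begin{proof}
\emph{The last item is in $I_1$.} Its weight is at most $1$. A body without an item of class $1$ has weight at most $0.618$. Otherwise the body has one such item, and its other items have total size below $\frac12$. We bound their weight, recalling that items of positive weight have size at least $\frac1{10}$.
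\begin{itemize}
\item If one of them is of class $2$, less than $\frac16$ is left. The weight is at most $0.2059+0.0085=0.2144$.
\item If one is of class $3$, less than $\frac14$ is left. With an item of class $4$ the weight is at most $0.1332+0.0796$, and without one it is at most $0.1332+0.309/4$. Both bounds are below $0.2144$.
\item Otherwise the weight is at most $0.398/2$.
\end{itemize}
The bin has weight at most $1+0.4464+0.2144<R$.

\emph{The last item is in $I_2$.} Its weight is at most $\frac D2$, and all densities in the body are at most $D$. The total is at most $\frac32D=R$.

\emph{The last item is in $I_3$.} Its weight is at most $v_2=0.425$, so we must bound the body by $1.236$. An item of class $1$ has weight at most $\frac D2$, an item of class $i\ge2$ has weight at most $v_i\le\frac1i$, and a tiny item has weight at most $h$. Outside class $2$, all densities are therefore at most $1.18$. A body with at most one item of class $2$ has weight at most $0.425+\frac23\cdot1.18<1.236$.

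If the body has two items of class $2$, its other items have total size below $\frac13$. Depending on whether the largest of them is of class $3$, $4$ or $5$, they weigh at most
$$0.295+\tfrac{13}{12}\cdot\tfrac1{12},\qquad0.233+\tfrac87\cdot\tfrac2{15},\qquad0.191+\tfrac76\cdot\tfrac16 .$$
If all are smaller than $\frac16$, they weigh at most $\frac13+\frac{22}{21}\cdot\frac1{21}$ when two are of class $6$, and at most $\frac16+\frac87\cdot\frac4{21}$ otherwise. All five bounds are below $0.386$, and $2\cdot0.425+0.386=1.236$.
\end{proof}

Applying Claim \ref{cl:bin1} to the bins of an optimal solution, and using Lemma \ref{lem:cost}, we obtain the following.

\begin{theorem}\label{thm:on}
There is an online algorithm for \pr\ that uses at most $1.661\cdot\OPT+O(1)$ bins.
\end{theorem}

\subsection*{A bad example for algorithms that do not mix classes}
Call an algorithm \emph{pure} if the body of each of its bins consists of items of one class. Our algorithm is pure.

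\begin{proposition}\label{prop:bad}
Every pure online algorithm has asymptotic competitive ratio at least $\frac{209}{126}>1.6587$.
\end{proposition}
\begin{proof}
The input has three stages, each presented by non-decreasing size. The first has $2N$ items of size $\frac1{43}$, $2N$ of size $\frac17$ and $3N$ of size $\frac13$. The second has $N$ items of size $\frac1{43}$, $N$ of size $\frac17$ and $3N$ of size $\frac12$. The third has $3N$ $1$-items.

Let $S$ denote a triple of items of sizes $\frac1{43},\frac17,\frac13$. Its total size is below $\frac12$. The optimal costs after the three stages are at most $N$, $2N$ and $3N$. For this, use bins $(S,S,\frac13)$; then bins $(S,S,\frac12)$ and $(S,\frac12,\frac12)$ in equal numbers; and then bins $(S,\frac12,1)$.

Call an item \emph{terminal} if it brings the total size of its bin to at least $1$, or if it joins items of another class. No item can be added after a terminal item. In the first two stages, the non-terminal items of a bin have total $h$-value at most $1$. Let $T_1$ and $T_2$ be the numbers of terminal items in these stages. The costs of the algorithm after the three stages are at least
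$$\tfrac{79}{42}N-\tfrac12T_1,\qquad\tfrac{71}{14}N-\tfrac12T_1-T_2,\qquad3N+T_1+T_2 .$$
Their sum is $\frac{209}{21}N$, while the optimal costs sum to at most $6N$.
\end{proof}

\section{An online algorithm without $1$-items}
We use the same algorithm with $d=2$, $D=\frac{15}{14}$, and $c_i=0$ for $i\ge6$. Items of class $1$ now always apply. Their weight is $\frac12$ in $I_1$ and $0$ afterwards.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccc}
$i$ & 2 & 3 & 4 & 5 & 6\\\hline
$c_i$ & $0$ & $\frac3{14}$ & $\frac1{15}$ & $\frac1{36}$ & $0$\\
$v_i$ & $\frac12$ & $\frac{11}{42}$ & $\frac7{30}$ & $\frac7{36}$ & $\frac16$\\
$u_i$ & $\frac5{14}$ & $\frac{11}{42}$ & $\frac3{14}$ & $\frac5{28}$ & $\frac{15}{98}$\\
$w_i$ & $\frac9{28}$ & $\frac5{21}$ & $\frac{67}{420}$ & $\frac5{42}$ & $\frac{53}{588}$\\
$w$-density $\le$ & $\frac{27}{28}$ & $\frac{20}{21}$ & $\frac{67}{84}$ & $\frac57$ & $\frac{53}{84}$
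\end{tabular}
\end{center}
For $6\le i\le42$, items of $I_1$ that are smaller than $\frac1i$ have density at most $\max\{\frac{i+1}i-\frac D2,\frac{i+1}{2i}\}$. This equals $\frac{23}{42}$ for $i=12$ and $\frac{21}{40}$ for $i=20$.

\begin{claim}
Every valid bin has weight at most $\frac{10}7$.
\end{claim}
\begin{proof}
If the last item is in $I_2$, its weight is at most $\frac5{14}$ and the densities in the body are at most $\frac{15}{14}$. If it is in $I_3$, its weight is at most $\frac{11}{42}$ and the densities are at most $\frac76$. Both sums equal $\frac{10}7$. Otherwise the whole bin is in $I_1$ and the last item weighs at most $\frac12$. We show that the body weighs at most $\frac{13}{14}$.

Suppose that the body has an item of class $1$. Its other items have total size below $\frac12$. Their weight is at most
\begin{itemize}
\item $\frac9{28}+\frac{53}{84}\cdot\frac16$, if one of them is of class $2$;
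\item $\frac5{21}+\frac{67}{420}+\frac{21}{40}\cdot\frac1{20}$, if one is of class $3$ and one is of class $4$;
\item $\frac5{21}+\frac57\cdot\frac14$, if one is of class $3$ and none is of class $4$;
\item $\frac{67}{84}\cdot\frac12$, if none is of class $2$ or $3$.
\end{itemize}
Each bound is below $\frac37$, as required.

Suppose now that the body has no item of class $1$, and that it has $a$ items of class $2$ and $b$ items of class $3$. If $\frac a3+\frac b4\le\frac34$, its weight is at most $\frac{27}{28}\cdot\frac34+\frac{67}{84}\cdot\frac14<0.923$. Otherwise $(a,b)$ is $(2,1)$ or $(1,2)$. The weight is then at most $\frac9{14}+\frac5{21}+\frac{23}{42}\cdot\frac1{12}<0.927$ or $\frac9{28}+\frac{10}{21}+\frac{53}{84}\cdot\frac16<0.903$, respectively. Since $\frac{13}{14}>0.928$, we are done.
\end{proof}

Together with Lemma \ref{lem:cost}, this proves the following.

\begin{theorem}\label{thm:on2}
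There is an online algorithm for \pr\ without $1$-items that uses at most $\frac{10}7\cdot\OPT+O(1)$ bins.
\end{theorem}

\section{Lower bounds on the additive error for offline \pr}
We place $k^2$ copies of a partition problem in a $k\times k$ grid, with time along one axis and size along the other. We then show that one extra bin can help only $O(k)$ copies. Counting irregular bins by integer scores that sum to zero is also used in \cite{DA}, and our use of squares is the convexity argument of Behrend \cite{Be}.

Let $r\in\{3,5\}$. An instance of \emph{$r$-Partition} is a list of integers $a_1,\dots,a_{rN}$ with sum zero. A \emph{solution} is a partition of the indices into $N$ sets of $r$ indices, each with sum zero. A \emph{fractional solution} gives non-negative weights to such sets and covers each index with weight exactly $1$. For $r=3$, deciding whether there is a solution is NP-complete \cite{GJ}; to get this form, multiply the numbers of the usual problem by $3$ and subtract the target from each.

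Fix such an instance and an integer $k\ge1$. Let $p=r+1$, $m=k^2N$ and $\delta=1/(1000(k^2+\max_i|a_i|))$. There is a \emph{cell} $(t,\ell)$ for each $1\le t\le k$ and $k<\ell\le2k$. It contains
\begin{itemize}
\item for each $1\le i\le rN$, a \emph{number item} with vector $(\ell,\ell^2,a_i)$;
\item $N$ \emph{fillers}, each with vector $(-r\ell,-r\ell^2,-1)$.
\end{itemize}
These are the \emph{ordinary} items. An item with vector $(\alpha,\beta,\gamma)$ has size $\frac1p+\alpha\delta+\beta\delta^2+\gamma\delta^3$. The input $I_k$ consists of batches $1,\dots,k$. Batch $t$ has the items of all cells $(t,\ell)$, in any order, followed by $kN$ $1$-items. In total there are $m$ $1$-items and $pm$ ordinary items.

By the choice of $\delta$, ordinary items have sizes in $(\frac1{p+1},1)$. Moreover, $p$ of them have total size below $1$ if and only if the sum of their vectors is lexicographically negative.

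\begin{claim}\label{cl:conv}
If $p$ ordinary items have total size below $1$, then $\sum\alpha\le0$. If equality holds, then exactly one of them is a filler, all have the same $\ell$, and the $r$ numbers $a_i$ have a non-positive sum.
\end{claim}
\begin{proof}
The first statement is immediate. With no filler we have $\sum\alpha>0$, and with two or more we have $\sum\alpha\le2k(r-1)-2r(k+1)<0$. So equality means that there is one filler, with some value $\ell$, and that the number items have values $\ell_1,\dots,\ell_r$ with sum $r\ell$. Then $\sum\beta=\sum_j(\ell_j-\ell)^2$. This cannot be positive, so all $\ell_j$ equal $\ell$. Finally, $\sum\gamma<0$ gives the last statement.
\end{proof}

\begin{lemma}\label{lem:grid}
If the instance has a solution, then $\OPT(I_k)=m$. If it has a fractional solution, then $\LP(I_k)=m$. If it has no solution, then $\OPT(I_k)\ge m+\frac k{133}$.
\end{lemma}
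\begin{proof}
A bin has at most one $1$-item, so $\OPT\ge\LP\ge m$. Allocate to each cell $N$ of the $1$-items of its batch, and pair them with its fillers. In a cell, any $r$ number items whose numbers sum to zero form a valid bin together with any one of these pairs. A solution thus gives $N$ bins per cell. A fractional solution gives total weight $N$ per cell, by spreading the weight of each set evenly over the $N$ pairs.

Suppose that there is no solution, and consider a packing into $m+e$ bins. The $m$ bins with a $1$-item have at most $p$ ordinary items each, and we call such a bin \emph{full} if it has exactly $p$. Let $g$ of these $m$ bins be non-full. Each of the other $e$ bins has at most $p+1$ items, so $g\le(p+1)e\le7e$. Exactly $pg\le6g$ ordinary items lie outside full bins.

The values $\alpha$ of all ordinary items sum to zero, and each is at most $2k$. Their sum over the full bins is therefore at least $-12gk$. By Claim \ref{cl:conv}, at most $12gk$ full bins have $\sum\alpha\ne0$.

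For an ordinary item in a full bin, define its \emph{delay} as the batch index of the $1$-item of the bin minus its own batch index. Delays are non-negative integers. Every batch has $p$ times as many ordinary items as $1$-items. Hence the total delay equals the sum of the batch indices of the ordinary items outside full bins, minus $p$ times the corresponding sum for the $1$-items outside full bins. This is at most $6gk$, so at most $6gk$ full bins contain an item of positive delay.

Each remaining full bin contains $r$ number items of a single cell, whose numbers have a non-positive sum. A cell cannot have $N$ such bins, since all $N$ sums would then be zero and we would have a solution. Thus
$$m-g-18gk\le k^2(N-1).$$
It follows that $k^2\le19gk\le133ek$.
\end{proof}

For the gap of the LP we need one fixed instance. As in \cite{CDDIR}, we obtain it from a graph.

\begin{lemma}\label{lem:gadget}
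Some instance of $5$-Partition with $N=3$ has a fractional solution but no solution.
\end{lemma}
\begin{proof}
Index the $15$ numbers by the edges of $K_6$. A \emph{star} is the set of five edges at a vertex. Let $V$ be the space of rational vectors that sum to zero on every star. All entries of such a vector sum to zero as well.

Suppose that every vector of $V$ sums to zero on a set $S$ of five edges. Then the indicator of $S$ is a linear combination of the indicators of the stars, with coefficients $y_1\le\dots\le y_6$. Thus $y_i+y_j\in\{0,1\}$ for all $i\ne j$, and $\sum_iy_i=1$. Considering a triangle shows that each $2y_i$ is an integer. From $y_1+y_2\ge0$ we get $y_2\ge0$ and $1\ge4y_2$, so $y_2=0$. Then every $y_i$ is $0$ or $1$, and $S$ is a star.

A finite union of proper subspaces does not cover $V$. So some integer vector of $V$ has the stars as its only zero-sum sets of five edges. Any two stars intersect, so there is no solution. Giving every star weight $\frac12$ yields a fractional solution.
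\end{proof}

We conclude that the bound of Theorem \ref{thm:off} is tight up to a constant factor with respect to the LP, and that its exponent is tight for all polynomial time algorithms.

\begin{theorem}\label{thm:low}
There are inputs of \pr\ with arbitrarily large $\LP$ and $\OPT\ge\LP+\frac1{231}\sqrt{\LP}$. Moreover, for every fixed $\eps>0$, it is NP-hard to distinguish between $\OPT=m$ and $\OPT>m+m^{1/2-\eps}$, where $m$ is given with the input. Hence, unless P$=$NP, no polynomial time algorithm has additive error $O(\OPT^{1/2-\eps})$ for any $\eps>0$.
\end{theorem}
\begin{proof}
For the instance of Lemma \ref{lem:gadget}, Lemma \ref{lem:grid} gives $\LP(I_k)=3k^2$ and $\OPT(I_k)\ge3k^2+\frac k{133}$, and $133\sqrt3<231$.

For the hardness, start from an instance of $3$-Partition, and choose $k$ polynomial in $N$ with $k^{2\eps}>133\sqrt N$. Then $I_k$ has polynomial length and $\frac k{133}>(k^2N)^{1/2-\eps}$, so Lemma \ref{lem:grid} applies. The last statement follows by using $\frac\eps2$ in place of $\eps$.
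\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BEL} J. Balogh, L. Epstein, and A. Levin. More on ordered open end bin packing. \emph{J. Scheduling}, 24(6):589--614, 2021. arXiv:2010.07119.
\bibitem{Be} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. USA}, 32:331--332, 1946.
\bibitem{CDDIR} A. Caprara, M. Dell'Amico, J. C. D\'iaz-D\'iaz, M. Iori, and R. Rizzi. Friendly bin packing instances without integer round-up property. \emph{Math. Programming}, 150:5--17, 2015.
\bibitem{CR} A. Ceselli and G. Righini. An optimization algorithm for the ordered open-end bin-packing problem. \emph{Operations Research}, 56(2):425--436, 2008.
\bibitem{DA} I. Doron-Arad. Additive $\Omega(\log^*\mathrm{OPT})$ gap for bin packing with three items per bin. arXiv:2611.09447, 2026.
\bibitem{Ep} L. Epstein. Open-end bin packing: new and old analysis approaches. arXiv:2105.05923, 2021.
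\bibitem{EL} L. Epstein and A. Levin. Asymptotic fully polynomial approximation schemes for variants of open-end bin packing. \emph{Inform. Process. Lett.}, 109(1):32--37, 2008.
\bibitem{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{HR} R. Hoberg and T. Rothvoss. A logarithmic additive integrality gap for bin packing. In \emph{Proc. SODA}, 2017. arXiv:1503.08796.
\bibitem{KK} N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In \emph{Proc. FOCS}, pages 312--320, 1982.
\bibitem{LL} C. C. Lee and D. T. Lee. A simple on-line bin-packing algorithm. \emph{J. ACM}, 32(3):562--572, 1985.
\bibitem{LDY} J. Y.-T. Leung, M. Dror, and G. H. Young. A note on an open-end bin packing problem. \emph{J. Scheduling}, 4(4):201--207, 2001.
\bibitem{LRR} A. Levy, H. Ramadas, and T. Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. In \emph{Proc. IPCO}, 2017. arXiv:1611.08752.
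\bibitem{LSV} L. Lov\'asz, J. Spencer, and K. Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.}, 7(2):151--160, 1986.
\bibitem{LM} S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44(5):1573--1582, 2015.
\bibitem{OAI} OpenAI. Additive hardness and unbounded configuration gaps in bin packing. Preprint, github.com/openai/math, 2026.
\bibitem{YL} J. Yang and J. Y.-T. Leung. The ordered open-end bin-packing problem. \emph{Operations Research}, 51(5):759--770, 2003.
\end{thebibliography}
\end{document}
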